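\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}

\theoremstyle{definition}
\newtheorem{bigtheorem}{Theorem}
\renewcommand{\thebigtheorem}{\Alph{bigtheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\Red}{\operatorname{Red}}
\newcommand{\Fine}{\operatorname{Fine}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\GS}{\mathbb{G}\mathbb{S}}
\newcommand{\HA}{\mathbb{H}\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ncl}[1]{\langle\langle #1\rangle\rangle}
\DeclareMathOperator{\topprod}{\circledast}

\title[Archipelago and cone groups]{Archipelago and cone groups are determined by their cardinality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that archipelago groups over arbitrary sequences of groups, together with the fundamental groups of Griffiths spaces with any number of cones, are classified by cardinality alone. This includes the conjecture of Conner, Hojka and Meilstrup that $\mathcal{A}(\Z/2\Z)\simeq\mathcal{A}(\Z)$. Each nontrivial such group is shown to be the unique universal homogeneous locally free group of its size. As a consequence, a group embeds in the fundamental group of the harmonic archipelago if and only if it is locally free and has cardinality at most $2^{\aleph_0}$.
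\end{abstract}

\maketitle

\section{Introduction}

The Griffiths double cone $\GS$ is made from two cones over the infinite earring by identifying the wild points of their bases \cite{G}. The harmonic archipelago $\HA$ is a disk carrying a sequence of hills of constant height whose bases shrink to a boundary point \cite{BS}. Each space has a point near which all loops can be represented, and yet each has uncountable fundamental group. Corson proved that $\pi_1(\GS)\simeq\pi_1(\HA)$, as Cannon and Conner had conjectured \cite{Cor3}.

Both groups belong to natural families. Write $\GS_\kappa$ for the metric wedge of $\kappa$ cones over the earring, so that $\GS=\GS_2$. For a sequence of groups $\{H_n\}_{n\in\omega}$, the topologist's product $\topprod_{n\in\omega}H_n$ is the group of reduced, possibly infinite, words in which each $H_n$ is used finitely often. The associated \emph{archipelago group} is
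$$\mathcal{A}(\{H_n\}_{n\in\omega})=\topprod_{n\in\omega}H_n/\ncl{*_{n\in\omega}H_n}.$$
We write $\mathcal{A}(H)$ when every $H_n$ is $H$. One has $\mathcal{A}(\Z)\simeq\pi_1(\HA)$.

The combined result of \cite{Cor1}, \cite{Cor2} and \cite{Cor3} is that $\pi_1(\HA)$ is isomorphic to $\pi_1(\GS_\kappa)$ for $2\leq\kappa\leq2^{\aleph_0}$, and to $\mathcal{A}(\{H_n\}_{n\in\omega})$ when $1<|H_n|\leq2^{\aleph_0}$ and no $H_n$ has an involution. The case with involutions is left open in those papers. Its basic instance is the conjecture of Conner, Hojka and Meilstrup that $\mathcal{A}(\Z/2\Z)\simeq\mathcal{A}(\Z)$ \cite[Question 1]{CHM}. Herfort and Hojka supplied evidence by showing that these two groups are locally free and have the same abelianization \cite{HH}. We remove the restriction.

\begin{bigtheorem}\label{involutions}
If $1<|H_n|\leq2^{\aleph_0}$ for all $n$, then $\mathcal{A}(\{H_n\}_{n\in\omega})\simeq\pi_1(\HA)\simeq\pi_1(\GS)$. In particular $\mathcal{A}(\Z/2\Z)\simeq\mathcal{A}(\Z)$.
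\end{bigtheorem}

The reason for these isomorphisms is that the group has an intrinsic description. Call a subgroup $B$ of a locally free group $C$ \emph{closed} if $B\cap K$ is a free factor of $K$ for every finitely generated $K\leq C$. This is a nonabelian counterpart of purity in torsion-free abelian groups. Call a locally free group $C$ of uncountable cardinality $\lambda$ \emph{saturated} if it is
\begin{enumerate}[(i)]
\item \emph{universal}: every locally free group of cardinality at most $\lambda$ is isomorphic to a closed subgroup of $C$; and
\item \emph{homogeneous}: every isomorphism between closed subgroups of $C$ of cardinality less than $\lambda$ extends to an automorphism of $C$.
\end{enumerate}

\begin{bigtheorem}\label{characterization}
Up to isomorphism, $\pi_1(\HA)$ is the unique saturated locally free group of cardinality $2^{\aleph_0}$. In particular, a group embeds in $\pi_1(\HA)$ if and only if it is locally free and of cardinality at most $2^{\aleph_0}$.
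\end{bigtheorem}

For countable groups the embedding statement is due to Hojka \cite{Ho}. Theorem \ref{characterization} does not assume the continuum hypothesis.

Both theorems come from one result in which the groups $H_n$ are arbitrary. Say that a subgroup of $\topprod_{n\in\omega}H_n$ is \emph{fine} if it contains every $H_n$ and every subword of each of its elements. Let $\limsup|H_n|$ denote the cardinal $\min_m\sup_{n\geq m}|H_n|$.

\begin{bigtheorem}\label{general}
Let $\{H_n\}_{n\in\omega}$ be any sequence of groups and let $P$ be any proper fine subgroup of $\topprod_{n\in\omega}H_n$. Then $\topprod_{n\in\omega}H_n/\ncl{P}$ is the unique saturated locally free group of cardinality $(\limsup|H_n|)^{\aleph_0}$.
\end{bigtheorem}

This settles the isomorphism problem for both families in all cardinalities.

\begin{bigtheorem}\label{classification}
Two groups from the following list are isomorphic if and only if they have the same cardinality.
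\begin{enumerate}
\item $\pi_1(\GS_\kappa)$ for any cardinal $\kappa$. For $\kappa\geq2$ the cardinality is $\kappa^{\aleph_0}$.
\item $\mathcal{A}(\{H_n\}_{n\in\omega})$ for any sequence of groups. The cardinality is $(\limsup|H_n|)^{\aleph_0}$.
\item $\topprod_{n\in\omega}H_n/\ncl{P}$ for any sequence of groups and any fine subgroup $P$.
\end{enumerate}
\end{bigtheorem}

For an example of form (3), take the earring group $\topprod_{n\in\omega}\Z$ and kill all words whose order type contains no copy of $\mathbb{Q}$. The result is again $\pi_1(\HA)$. Neither half of the definition of a fine subgroup can be dropped from Theorem \ref{general}. The trivial subgroup is closed under subwords, but the earring group maps onto $\Z$ and $\pi_1(\HA)$ does not \cite[Theorem B]{CHM}. The kernel of the natural map $\topprod_{n\in\omega}\Z\to\prod_\omega\Z/\bigoplus_\omega\Z$ contains all finite words, but the quotient is abelian.

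Several ideas in the proof come from earlier work. Subgroups closed under subwords, a back-and-forth of uncountable length, and a counting argument that supplies unused words are all features of Corson's papers. Solving nested equations by infinite words goes back to Higman \cite{Hig} and underlies \cite{Ho}. For subgroups of a free group, our closure operator is the algebraic closure of Miasnikov, Ventura and Weil \cite{MVW}. The main difference from \cite{Cor1}, \cite{Cor2}, \cite{Cor3} is that we do not match words in one product with words in another. Each quotient is instead compared with abstract locally free groups. Involutions then matter only through words equal to their own inverses, and these are trivial in the quotient.

Section \ref{words} collects the word combinatorics. Section \ref{criterion} concerns abstract locally free groups and reduces saturation to a statement about countably generated extensions. Section \ref{fineclosed} shows that fine subgroups yield closed subgroups of the quotient. Section \ref{rays} produces a supply of new words, which Section \ref{nested} uses to realize every countably generated extension. The theorems are deduced in Section \ref{conclusion}.

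\section{Words and fine subgroups}\label{words}

\subsection{Reduced words}
Fix a sequence of groups $\{H_n\}_{n\in\omega}$, regarded as disjoint. A \emph{letter} of \emph{index} $n$ is a nonidentity element of $H_n$. A \emph{word} $W$ assigns a letter to each element of a totally ordered set of \emph{positions}, in such a way that the number $\ell_n(W)$ of positions with a letter of index $n$ is finite for every $n$. Words which agree under an order isomorphism of positions are identified, and we write $W\equiv V$.

The empty word is $E$, juxtaposition means concatenation, and $W^{-1}$ is obtained by reversing the order and inverting each letter. A \emph{subword} is the restriction to an interval (a convex set) of positions. It is \emph{initial} or \emph{terminal} if the interval is. The least index occurring in $W$ is $d(W)$, and $d(E)=\infty$.

Put $\ell(W)=(\ell_n(W))_{n\in\omega}\in\Z^\omega$. Then $\ell(UV)=\ell(U)+\ell(V)$ and $\ell(W^{-1})=\ell(W)$, and only $E$ has $\ell=0$. In particular, two initial intervals of a word which carry the same subword are equal, and likewise for terminal intervals.

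Write $W\sim V$ if, for every $N$, deleting the letters of index greater than $N$ turns $W$ and $V$ into the same element of $*_{n\leq N}H_n$. The classes form the group $\topprod_{n\in\omega}H_n$ under concatenation. A word is \emph{reduced} if it has no nonempty subword $\sim E$ and no two adjacent letters of the same index. We need the following result of Eda \cite[Theorem 1.4, Corollary 1.7]{E}; for this formulation see \cite[Section 2]{Cor2}.

\begin{lemma}\label{Eda}
For each word $W$ there is a unique reduced word $\Red(W)\sim W$. If $U$ and $V$ are reduced, then one can write $U\equiv U_0Z$ and $V\equiv Z^{-1}V_0$ so that one of the following holds.
\begin{enumerate}[(i)]
\item $U_0V_0$ is reduced.
\item $U_0\equiv U_1h$ and $V_0\equiv h'V_1$ for letters $h,h'$ of the same index, their product $h''$ is not the identity, and $U_1h''V_1$ is reduced.
\end{enumerate}
\end{lemma}

From now on $G$ denotes $\topprod_{n\in\omega}H_n$, viewed as the set of reduced words with product $\Red(UV)$. Reducing $W$ inside $\topprod_{n\geq d(W)}H_n$ shows that $d(\Red(W))\geq d(W)$. Part (1) of the next lemma is immediate from Lemma \ref{Eda}, and part (2) follows from (1) by appending one factor at a time.

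\begin{lemma}\label{junction}\
\begin{enumerate}
\item Let $U$ and $V$ be reduced. If $UV$ is not reduced, then either a nonempty terminal subword of $U$ is inverse to an initial subword of $V$, or $U$ has a last letter and $V$ has a first letter and these have the same index.
\item Let $V_0,\dots,V_k$ be reduced with $d(V_i)\geq m$. Let $h_1,\dots,h_k$ be letters of index less than $m$, with $h_i$ and $h_{i+1}$ of different indices. Then $V_0h_1V_1\cdots h_kV_k$ is reduced.
\end{enumerate}
\end{lemma}

\subsection{Fine subgroups and their quotients}
For $\mathcal{Y}\subseteq G$ let $\Fine(\mathcal{Y})$ be the smallest fine subgroup including $\mathcal{Y}$. By Lemma \ref{Eda} it consists of the reduced words which are finite concatenations of letters and of subwords of elements of $\mathcal{Y}^{\pm1}$. Unlike in \cite{Cor2}, all letters are included.

Fix a fine subgroup $P\leq G$. For a fine subgroup $S\geq P$ let $\Gamma_S$ be the quotient of $S$ by the normal closure of $P$ \emph{in $S$}. Write $[[W]]$ for the class of $W$. The group in Theorem \ref{general} is $\Gamma_G$.

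\begin{lemma}\label{presentation}
The group $\Gamma_S$ is presented by the generators $[[W]]$, $W\in S$, and the relations
\begin{enumerate}[(i)]
\item $[[W]]=[[U]][[V]]$ whenever $W\in S$ and $W\equiv UV$;
\item $[[W^{-1}]]=[[W]]^{-1}$ for $W\in S$;
\item $[[W]]=1$ for $W\in P$.
\end{enumerate}
Moreover, if $Z\in S$ and $Z\equiv Z^{-1}$, then $[[Z]]=1$.
\end{lemma}

\begin{proof}
The relations hold in $\Gamma_S$. Since letters lie in $P$, Lemma \ref{Eda} shows that they imply $[[\Red(UV)]]=[[U]][[V]]$ for all $U,V\in S$. This gives the presentation.

If $Z\equiv Z^{-1}$, there is an order reversing permutation $\theta$ of the positions with $Z(\theta(i))=Z(i)^{-1}$. The increasing map $\theta^2$ preserves the finite set of positions of each index, so it is the identity. Let $V$ be the initial subword on $\{i\mid i<\theta(i)\}$. Then $Z\equiv VV^{-1}$ or $Z\equiv VhV^{-1}$ for a letter $h$, so $[[Z]]=1$.
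\end{proof}

\subsection{The cone and archipelago groups}\label{examples}
The finite reduced words form a fine subgroup $P=*_{n\in\omega}H_n$. It is proper exactly when infinitely many $H_n$ are nontrivial, and $\Gamma_G=\mathcal{A}(\{H_n\}_{n\in\omega})$. The isomorphism $\pi_1(\HA)\simeq\mathcal{A}(\Z)$ is \cite[Theorem 5, Proposition 13]{CHM}.

For a cardinal $\kappa\geq2$, let $H_n$ be free on $\{a_{\alpha,n}\}_{\alpha<\kappa}$ and let $G_\alpha=\topprod_{n\in\omega}\langle a_{\alpha,n}\rangle\leq G$. It is shown in \cite[Section 2]{Cor1} that
$$\pi_1(\GS_\kappa)\simeq G/\ncl{\textstyle\bigcup_{\alpha<\kappa}G_\alpha}.$$
Each $G_\alpha$ is closed under subwords, and the subgroup $P$ which they generate contains every $H_n$. Hence $P=\Fine(\bigcup_\alpha G_\alpha)$. It is proper, since it omits $a_{0,0}a_{1,1}a_{0,2}a_{1,3}\cdots$.

\subsection{Cuts}
A \emph{cut} of $W$ is an initial interval of its positions. Under inclusion the cuts form a complete total order, whose least element we call $0$. For cuts $\xi\leq\eta$ let $W[\xi,\eta]$ be the subword between them, and put $W[\eta,\xi]\equiv W[\xi,\eta]^{-1}$. We identify the cuts of $W^{-1}$ with those of $W$, in the reverse order. This does not change the meaning of $W[\xi,\eta]$. A nonempty interval of positions has two \emph{ends} among the cuts, and the cuts strictly between them are \emph{interior} to it.

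\begin{lemma}\label{localglobal}
Let an equivalence relation on the cuts of a word be given. Suppose that for each cut $\xi$ other than the last, there is $\eta>\xi$ such that all cuts in $[\xi,\eta]$ are equivalent. Suppose also that the symmetric condition holds on the left. Then all cuts are equivalent.
\end{lemma}

\begin{proof}
Let $\xi$ be the supremum of those $\zeta$ for which all cuts in $[0,\zeta]$ are equivalent. The condition on the left shows that $\xi$ is itself such a $\zeta$. The condition on the right then shows that $\xi$ is the last cut.
\end{proof}

The next lemma turns any finite list of identities between infinite words into identities between finite sequences.

\begin{lemma}\label{cutting}
Let $\mathcal{W}$ be a finite set of words closed under inversion. One can assign to each $W\in\mathcal{W}$ a finite sequence $\pi(W)=(Z_1,\dots,Z_k)$ of nonempty words with $W\equiv Z_1\cdots Z_k$, so that
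\begin{enumerate}[(i)]
\item $\pi(UV)$ is $\pi(U)$ followed by $\pi(V)$ whenever $U,V,UV\in\mathcal{W}$; and
\item $\pi(W^{-1})=(Z_k^{-1},\dots,Z_1^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L\leq\Z^\omega$ be generated by the vectors $\ell(W)$, $W\in\mathcal{W}$. It is free abelian of finite rank. The kernels of the projections $L\to\Z^m$ to the first $m$ coordinates form a descending chain of direct summands of $L$ with trivial intersection. So for some $m$ the projection is injective.

Divide $W\in\mathcal{W}$ at every cut $\xi$ with $\ell(W[0,\xi])\in L$. Such a cut is determined by the first $m$ coordinates of $\ell(W[0,\xi])$, and these lie between $0$ and the corresponding coordinates of $\ell(W)$. Hence there are finitely many such cuts. Let $\pi(W)$ list the resulting pieces. Properties (i) and (ii) hold because $\ell$ is additive and invariant under inversion, and $L$ is a group containing $\ell(\mathcal{W})$.
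\end{proof}

\section{A criterion for saturation}\label{criterion}

This section makes no use of infinite words. We write $F(Y)$ for the free group on a set $Y$. A group $D\geq B$ is \emph{countably generated over $B$} if $D=\langle B,Y\rangle$ for a countable set $Y$.

We use the Kurosh subgroup theorem and Bass--Serre theory \cite{S}. In particular, a free factor of a group meets each subgroup in a free factor of that subgroup. Recall also that free groups of finite rank are Hopfian and that their proper free factors have smaller rank. Finally, $B*F$ is locally free when $B$ is locally free and $F$ is free.

\subsection{Closed subgroups}

\begin{lemma}\label{basic}
Let $C$ be locally free.
\begin{enumerate}
\item Free factors of $C$ are closed. So are intersections and directed unions of closed subgroups.
\item If $B$ is closed in $C$ and $D\leq C$, then $B\cap D$ is closed in $D$. If $B$ is closed in $D$ and $D$ is closed in $C$, then $B$ is closed in $C$.
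\item Let $\cl_C(Y)$ be the smallest closed subgroup including $Y$. It is the union of the closures of the finite subsets of $Y$. If $Y$ is finite, then $\cl_C(Y)=\bigcup_K\cl_K(Y)$, where $K$ ranges over the finitely generated subgroups including $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Free factors are closed by Kurosh's theorem. In a free group of finite rank, comparison of ranks shows that any intersection of free factors equals a finite one, and that a directed family of free factors has a largest member. This gives (1). Part (2) follows from the definition, since a free factor of a finitely generated group is finitely generated.

The first assertion of (3) follows from (1). For the second, (2) shows that the groups $\cl_K(Y)$ increase with $K$ and lie in $\cl_C(Y)$. Their union meets a finitely generated $K_0$ in the directed union of the free factors $\cl_K(Y)\cap K_0$ with $K\geq K_0$. So the union is closed.
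\end{proof}

\begin{lemma}\label{basis}
Let $B$ be closed in a locally free group $C$, and let $Z\subseteq C$ be finite. If $\langle B,Z\rangle$ cannot be generated by $B$ and fewer than $|Z|$ elements, then $B*F(Z)\to C$ is injective. Consequently $C$ is a directed union of subgroups $B*F$ with $F$ free of finite rank.
\end{lemma}

\begin{proof}
Let $B_0\leq B$ be finitely generated and put $K=\langle B_0,Z\rangle$. Write $K=(K\cap B)*F'$. As $\langle B,F'\rangle=\langle B,Z\rangle$, the rank of $F'$ is at least $|Z|$. Thus $(K\cap B)*F(Z)\to K$ is a surjection of free groups of finite rank whose target has rank at least that of its source. It is therefore an isomorphism. So $B_0*F(Z)\to C$ is injective for every $B_0$.
\end{proof}

\begin{lemma}\label{amalgam}
If $B$ is closed in locally free groups $C_0$ and $C_1$, then $C_0*_BC_1$ is locally free, and $C_0$ and $C_1$ are closed in it.
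\end{lemma}

\begin{proof}
By Lemma \ref{basis} the amalgam is a directed union of subgroups $C_0*_B(B*F)=C_0*F$. The same holds with $C_0$ and $C_1$ exchanged.
\end{proof}

\subsection{The size of a closure}
We must know that taking a closure adds only countably many generators. The tool is the following lemma. For a free group and $Q=1$ it is the order two case of the theorem of Dyer and Scott \cite{DS}.

\begin{lemma}\label{swap}
Let $C$ be locally free, let $\sigma$ be an automorphism of $C$ with $\sigma^2=1$, and let $Q$ be a closed subgroup with $\sigma(Q)=Q$. Then the subgroup
$$R=\langle g\in C\mid g^{-1}\sigma(g)\in Q\rangle$$
is closed. In particular the fixed subgroup of $\sigma$ is closed.
\end{lemma}

\begin{proof}
The group $C$ is the directed union of its finitely generated $\sigma$-invariant subgroups $K$, and $R$ is the directed union of the groups $R_K$ defined in the same way from $K$ and $Q\cap K$. As in Lemma \ref{basic} (3), it suffices to show that each $R_K$ is a free factor of $K$. We may therefore assume that $C=Q*F$ is free of finite rank.

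Put $Q'=Q\times\Z^2$ and $C'=C*_QQ'=Q'*F$, and extend $\sigma$ by the identity on $\Z^2$. The group $C'\rtimes_\sigma\Z/2\Z$ is finitely presented. By Dunwoody's accessibility theorem \cite{D}, it acts without inversions on a tree $\mathcal{T}$ so that edge stabilizers are finite and vertex stabilizers are finitely generated with at most one end. The one-ended subgroup $Q'\rtimes_\sigma\Z/2\Z$ fixes a vertex $v$.

The torsion-free group $C'$ acts with trivial edge stabilizers. If a vertex has nontrivial stabilizer in $C'$, then that stabilizer is one-ended, and by Kurosh's theorem it lies in some $gQ'g^{-1}$. It then fixes $gv$ too, so the vertex is $gv$. Since $Q'$ is malnormal in $C'$, the stabilizer of $v$ in $C'$ is exactly $Q'$.

Let $\mathcal{T}^\sigma$ be the subtree fixed by the generator of $\Z/2\Z$, and let
$$\Omega=\{g\in C'\mid g^{-1}\sigma(g)\in Q'\}=\{g\in C'\mid gv\in\mathcal{T}^\sigma\}.$$
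Let $R'\leq C'$ be the stabilizer of the component of $\bigcup_{g\in C'}g\mathcal{T}^\sigma$ containing $v$. Collapsing each component to a point gives a $C'$-tree with trivial edge stabilizers in which $R'$ is a vertex stabilizer. Hence $R'$ is a free factor of $C'$.

By connectedness, $R'$ is generated by the elements $g$ with $g\mathcal{T}^\sigma\cap\mathcal{T}^\sigma\neq\emptyset$. These include the elements of $\Omega$. Conversely, let $u$ and $gu$ be vertices of $\mathcal{T}^\sigma$, so that $g^{-1}\sigma(g)$ fixes $u$. If $u\notin C'v$, then $\sigma(g)=g$ and $g\in\Omega$. If $u=hv$, then $h$ and $gh$ lie in $\Omega$. Thus $R'=\langle\Omega\rangle$.

The retraction $C'\to C$ killing $\Z^2$ commutes with $\sigma$ and sends $Q'$ to $Q$, so it sends $R'$ into $R$. As $R\leq R'$, we get $R=R'\cap C$. This is a free factor of $C$.
\end{proof}

\begin{lemma}\label{countable}
In a locally free group $C$, the closure of a countable set is countable.
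\end{lemma}

\begin{proof}
It suffices to treat a finite set $Y$. Suppose that $\cl_C(Y)$ is uncountable. By Lemma \ref{basic} (3) there are uncountably many distinct subgroups $\cl_K(Y)$. Choosing generators for them gives an integer $k$ and an uncountable set $X\subseteq C^k$ with the following property: for $z\in X$, the set $Y$ lies in $\langle z\rangle$ but in no proper free factor of $\langle z\rangle$.

Every finitely generated subgroup of $C$ embeds in $\mathrm{SL}_2(\mathbb{Q})$. Taking an ultraproduct, $C$ embeds in $\mathrm{SL}_2(\mathbb{K})$ for some field $\mathbb{K}$. Thus $X\subseteq\mathbb{K}^{4k}$, and every group equation in $k$ unknowns with coefficients in $C$ is expressed by polynomial equations. By Hilbert's basis theorem, there is a minimal Zariski closed set whose intersection with $X$ is uncountable. Replace $X$ by that intersection. Now each equation either holds throughout $X$ or has only countably many solutions in $X$.

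Choose a countable $X_0\subseteq X$ such that every polynomial vanishing on $X_0$ vanishes on $X$. This is possible because finitely many points suffice for the polynomials of any bounded degree. Next choose $z\in X$ so that every equation with coefficients in $\langle Y,X_0\rangle$ satisfied by $z$ holds throughout $X$. Then choose $z'\in X\setminus\{z\}$ so that every equation with coefficients in $\langle z\rangle$ satisfied by $z'$ holds throughout $X$. Each requirement excludes only countably many tuples.

Suppose that $w(z,z')=1$, where $w$ has coefficients in $\langle Y\rangle$. By the choice of $z'$, we have $w(z,u')=1$ for all $u'\in X$. By the choice of $z$, we have $w(u,u')=1$ for all $u\in X$ and $u'\in X_0$. By the choice of $X_0$, this holds for all $u,u'\in X$. In particular $w(z',z)=1$.

It follows that $\langle z,z'\rangle$ has an automorphism $\sigma$ which exchanges $z$ and $z'$ and fixes $Y$ pointwise. By Lemma \ref{swap}, the fixed subgroup of $\sigma$ meets $\langle z\rangle$ in a free factor. This factor includes $Y$, so it is all of $\langle z\rangle$. Hence $z'=z$, a contradiction.
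\end{proof}

\begin{lemma}\label{relative}
Let $B$ be closed in a locally free group $C$, and let $Y\subseteq C$ be countable. Then $\cl_C(B\cup Y)$ is countably generated over $B$.
\end{lemma}

\begin{proof}
By Lemma \ref{basic} (2) we may assume $C=\cl_C(B\cup Y)$. Regard $C$ as the first factor of the locally free group $C*_BC$, and let $\sigma$ exchange the factors. The closure $Q$ of $Y\cup\sigma(Y)$ in $C*_BC$ is $\sigma$-invariant, and it is countable by Lemma \ref{countable}. So $Q\leq D*_BD$ for some $D\leq C$ which is countably generated over $B$.

Let $R$ be as in Lemma \ref{swap}. We check that $R\leq D*_BD$. Suppose $g\notin B$ and $g^{-1}\sigma(g)\in Q$. Write $g=g_1\cdots g_k$, with the $g_i$ taken alternately from the two copies of $C\setminus B$. Then
$$g^{-1}\sigma(g)=g_k^{-1}\cdots g_1^{-1}\sigma(g_1)\cdots\sigma(g_k)$$
is also an alternating product. An element of an amalgam determines the factors of its alternating expression up to double cosets of $B$. Since this element lies in $D*_BD$, each $g_i$ lies in a copy of $D$, as required.

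Now $R\cap C$ is closed in $C$ and includes $B\cup Y$, so it equals $C$. Therefore $C=(D*_BD)\cap C=D$.
\end{proof}

\subsection{The extension property}

\begin{definition}
Let $\lambda$ be an uncountable cardinal. A locally free group $C$ has the \emph{$\lambda$-extension property} if the following holds. Let $B$ be closed in $C$ with $|B|<\lambda$. Let $D$ be a locally free group which has $B$ as a closed subgroup and is countably generated over $B$. Then the inclusion $B\to C$ extends to an embedding $D\to C$ with closed image.
\end{definition}

With Lemma \ref{relative} available, the standard argument for homogeneous universal structures applies (compare \cite{Jo}).

\begin{lemma}\label{backandforth}
Let $\lambda$ be uncountable. A locally free group of cardinality at most $\lambda$ has the $\lambda$-extension property if and only if it has cardinality $\lambda$ and is saturated. Any two such groups are isomorphic.
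\end{lemma}

\begin{proof}
Let $C$ have the $\lambda$-extension property, with $|C|\leq\lambda$, and let $D=\{x_\gamma\}_{\gamma<\lambda}$ be locally free. Put $D_0=1$ and $D_{\gamma+1}=\cl_D(D_\gamma\cup\{x_\gamma\})$, and take unions at limits. Each $D_\gamma$ is closed. By Lemma \ref{relative}, $D_{\gamma+1}$ is countably generated over $D_\gamma$, so $|D_\gamma|\leq|\gamma|+\aleph_0<\lambda$ for $\gamma<\lambda$. We obtain compatible embeddings $D_\gamma\to C$ with closed images, using the extension property at successors and Lemma \ref{basic} (1) at limits. Their union embeds $D$ as a closed subgroup. Taking $D$ free of rank $\lambda$ gives $|C|=\lambda$, so $C$ is universal.

Let $C'$ be a second such group, and let $f$ be an isomorphism from a closed subgroup $B\leq C$ with $|B|<\lambda$ to a closed subgroup of $C'$. For $x\in C$, Lemma \ref{relative} and the extension property of $C'$ extend $f$ to $\cl_C(B\cup\{x\})$, with closed image. In the same way any element of $C'$ can be added to the image. Alternate these steps along enumerations of $C$ and $C'$ of length $\lambda$, taking unions at limits. At stage $\gamma$ the domain has size at most $|B|+|\gamma|+\aleph_0<\lambda$. The result is an isomorphism $C\to C'$ extending $f$. The case $B=1$ gives uniqueness, and the case $C'=C$ gives homogeneity.

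Conversely, let $C$ be saturated of cardinality $\lambda$, and let $B$ and $D$ be as in the definition. Universality gives an embedding $e\colon D\to C$ with closed image. Then $e(B)$ is closed, so homogeneity extends $e^{-1}\colon e(B)\to B$ to an automorphism of $C$. Composing $e$ with this automorphism gives the required embedding.
\end{proof}

\section{Fine subgroups give closed subgroups}\label{fineclosed}

We return to the group $G$ and its fine subgroup $P$.

\begin{lemma}\label{closed}
Let $P\leq S\leq T$ be fine subgroups. Then $\Gamma_T$ is locally free, and the natural map $\Gamma_S\to\Gamma_T$ is injective with closed image.
\end{lemma}

\begin{proof}
Put $B=\Gamma_S$. It is enough to argue under the assumption that $B$ is locally free. Indeed $\Gamma_P$ is trivial, so the case $S=P$ will then show that the assumption always holds. All homomorphisms below restrict to the natural map on $B$.

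\begin{claim}\label{factor}
Let $Y$ be finite, let $g\colon B*F(Y)\to\Gamma_T$ be a homomorphism, and let $r\in\ker g$. Then $g$ factors through a homomorphism $h\colon B*F(Y)\to B*F$, with $F$ free, such that $h(r)=1$.
\end{claim}

\begin{proof}
Take a symbol $e_W$ for each $W\in T$. By Lemma \ref{presentation}, $\Gamma_T$ is the quotient of $B*F(\{e_W\}_{W\in T})$ by the relations
$$e_{UV}=e_Ue_V\ \ (UV\in T),\qquad e_{W^{-1}}=e_W^{-1}\ \ (W\in T),\qquad e_W=[[W]]\in B\ \ (W\in S).$$
Lift $g$ to a homomorphism $\tilde g$ into this free product. The element $\tilde g(r)$ is a product of finitely many conjugates of relators and their inverses. So there is a finite set $\mathcal{W}\subseteq T$, closed under inversion, such that $\tilde g$ takes values in $B*F(\{e_W\}_{W\in\mathcal{W}})$, and such that $\tilde g(r)=1$ follows there from the relations involving only words of $\mathcal{W}$.

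Apply Lemma \ref{cutting} to $\mathcal{W}$. Every piece $Z$ lies in $T$. Give it a value $v(Z)$ as follows.
\begin{itemize}
\item If $Z\in S$, let $v(Z)=[[Z]]\in B$.
\item If $Z\notin S$ and $Z\equiv Z^{-1}$, let $v(Z)=1$.
\item The remaining pieces fall into pairs $\{Z,Z^{-1}\}$. For each pair let $v(Z)$ be a new free generator and let $v(Z^{-1})$ be its inverse.
\end{itemize}
Let $F$ be free on the new generators. Send $e_W$ to $v(Z_1)\cdots v(Z_k)\in B*F$, where $\pi(W)=(Z_1,\dots,Z_k)$. Among the relations involving only words of $\mathcal{W}$, those of the first two kinds are preserved by Lemma \ref{cutting}. Those of the third kind are preserved because all pieces of a word in $S$ lie in $S$. Composing with $\tilde g$ gives $h$ with $h(r)=1$.

By the last sentence of Lemma \ref{presentation}, there is a homomorphism $B*F\to\Gamma_T$ sending each $v(Z)$ to $[[Z]]$. Its composite with $h$ is $g$.
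\end{proof}

Let $K\leq\Gamma_T$ be finitely generated. Choose $g\colon B*F(Y)\to\Gamma_T$ whose image includes $K$, with $|Y|$ as small as possible. Given $r\in\ker g$, take $h$ from Claim \ref{factor}. The image of $h$ cannot be generated by $B$ and fewer than $|Y|$ elements, since the same would then be true of the image of $g$. As $B$ is closed in $B*F$, Lemma \ref{basis} shows that $h$ is injective. Hence $r=1$.

Thus $g$ is injective. So $B$ embeds in $\Gamma_T$, and $K$ lies in a subgroup $B*F(Y)$. It follows that $K$ is free and that $K\cap B$ is a free factor of $K$.
\end{proof}

\section{$\omega$-type concatenations}\label{rays}

In this section and the next we assume that $P$ is proper. Then infinitely many $H_n$ are nontrivial, and after discarding the trivial ones we may assume that all are. Put $\kappa=\limsup|H_n|\geq2$ and $\lambda=\kappa^{\aleph_0}$.

\begin{definition}
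Let $S$ be fine. A \emph{ray over $S$} is a nonempty reduced word all of whose proper initial subwords lie in $S$, and none of whose nonempty terminal subwords lies in $S$. Two rays are \emph{equivalent} if they have a common nonempty terminal subword.
\end{definition}

A ray has no last letter, because letters lie in $S$. Its nonempty terminal subwords are equivalent rays, and they have arbitrarily large values of $d$. The next proof adapts the counting argument of \cite[Section 4]{Cor3} and the coding in the proof of \cite[Theorem 9]{CHM}.

\begin{lemma}\label{manyrays}
If $\mathcal{Y}\subseteq G$ and $|\mathcal{Y}|<\lambda$, then there is a fine subgroup $S\supseteq P\cup\mathcal{Y}$ over which there are infinitely many pairwise inequivalent rays.
\end{lemma}

\begin{proof}
There is a nonempty $W\in G$ with no nonempty terminal subword in $P$. Otherwise every nonempty reduced word would have a nonempty terminal subword in $P$ and, by inversion, a nonempty initial one. Lemma \ref{localglobal}, applied to the relation $V[\xi,\eta]\in P$, would then put every $V\in G$ into $P$. Fix such a $W$, and note that it has no last letter. Let $S=\Fine(P\cup\mathcal{Y}\cup\{W\})$.

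Choose $n_0,n_1,\dots$ with $n_{j+1}\geq n_j+2$, such that the cardinals $|H_{n_j}|$ are nondecreasing with supremum $\kappa$. Then $\prod_j|H_{n_j}|=\lambda$ \cite[Lemma 5.9]{Je}. Let $L_j$ be the set of letters of index $n_j$ or $n_j+1$, so that $|L_j|\geq|H_{n_j}|$. Take $r\colon\omega\to\omega$ with $r(j)\leq j$ which assumes every value infinitely often, and take injections $e_j\colon H_{n_{r(j)}}\to L_j$. The sequences
$$\bigl(e_j(f(r(j)))\bigr)_{j\in\omega},\qquad f\in\prod_{j\in\omega}H_{n_j},$$
form a set $\Sigma\subseteq\prod_jL_j$ of size $\lambda$. Distinct members of $\Sigma$ differ in infinitely many coordinates.

Let $W_j$ be a nonempty terminal subword of $W$ with $d(W_j)>n_{j+1}+1$. For $s\in\Sigma$ and $j\in\omega$ put
$$t_{s,j}\equiv s_jW_js_{j+1}W_{j+1}s_{j+2}W_{j+2}\cdots.$$
The first letter is the only letter of index at most $n_j+1$. By Lemma \ref{junction} (2), $\Red(t_{s,j})\equiv s_j\Red(W_jt_{s,j+1})$. In particular $\Red(t_{s,j+1})$ begins with $s_{j+1}$, whose index does not occur in $W_j$. Lemma \ref{junction} (1) now gives $\Red(t_{s,j})\equiv s_jW_j\Red(t_{s,j+1})$. Since $d(\Red(t_{s,j}))\to\infty$, iteration shows that $t_{s,0}$ is reduced. Its proper initial subwords lie in $S$.

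Let $s\neq s'$. Then $t_{s,j}$ is never an initial subword of $t_{s',j'}$. Indeed the first letters would force $j=j'$, and at the least $i\geq j$ with $s_i\neq s_i'$ the two words continue a common initial subword with different letters.

Moreover $t_{s,0}$ and $t_{s',0}$ have no common nonempty terminal subword. Otherwise, for some $j$, both $t_{s,j}$ and $t_{s',j}$ would be terminal in $t_{s',0}$. Each of them begins with its only letter of index at most $n_j+1$, so they would be equal. We have just excluded this.

Suppose that $t_{s,0}$ is not a ray over $S$. By the description of $\Fine$, some $t_{s,j}$ then lies in $P$ or is a subword of a word $V\in(\mathcal{Y}\cup\{W\})^{\pm1}$. The first alternative is impossible because $W_j\notin P$. In the second, the word $V$ and the position at which $t_{s,j}$ begins determine $s$, by the statement about initial subwords. So at most $|\mathcal{Y}|+\aleph_0<\lambda$ members of $\Sigma$ fail to give rays. The others give pairwise inequivalent rays.
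\end{proof}

\section{Nested concatenations}\label{nested}

This section is devoted to the following lemma.

\begin{lemma}\label{realize}
Let $S\geq P$ be a fine subgroup over which there are infinitely many pairwise inequivalent rays. Let $D$ be a locally free group which has $\Gamma_S$ as a closed subgroup and is countably generated over $\Gamma_S$. Then there are a fine subgroup $S'\geq S$, a free group $F$, and an isomorphism $\Gamma_{S'}\simeq D*F$ which is the identity on $\Gamma_S$.
\end{lemma}

We will solve the defining relations of $D$ by repeated substitution. Between the factors we insert markers, which are trivial in the quotient but can be recognized wherever they occur. They prevent any further relations from holding.

\begin{proof}
\noindent\textbf{Step 1. The words.}
By Lemma \ref{basis}, $D$ is the union of an increasing sequence of subgroups $\Gamma_S*F(\{x_\alpha\}_{\alpha\in J_n})$, where the index sets $J_n$ are finite and pairwise disjoint. Therefore $D$ is obtained from $\Gamma_S$ by adjoining the generators $x_\alpha$ and one relation
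$$x_\alpha=y_{\alpha,1}\cdots y_{\alpha,k(\alpha)}$$
for each $\alpha$. For $\alpha\in J_n$, each $y_{\alpha,i}$ is either $x_\beta^{\varepsilon}$ with $\beta\in J_{n+1}$ and $\varepsilon=\pm1$, or $[[U]]$ with $U\in S$ nonempty. We may require $d(U)\geq2n+2$, by dividing $U$ at its finitely many letters of smaller index and discarding those letters.

Fix a letter $h_m$ of each index $m$. For $\alpha\in J_n$ and $0\leq i\leq k(\alpha)$, choose a ray $t_{\alpha,i}$ over $S$ with $d(t_{\alpha,i})\geq2n+2$, so that all the chosen rays are pairwise inequivalent. Put
$$M_{\alpha,i}\equiv t_{\alpha,i}^{-1}\,h_{2n}h_{2n+1}\,t_{\alpha,i}.$$
This word is reduced and has no first or last letter. The subword between any two of its interior cuts lies in $S$, but no nonempty initial or terminal subword does. The word $M_{\alpha,i}^\varepsilon$ determines $(\alpha,i,\varepsilon)$. Indeed it ends in $t_{\alpha,i}$, and the order of its letters of indices $2n$ and $2n+1$ gives $\varepsilon$.

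We seek reduced words $X_\alpha$, with $d(X_\alpha)\geq2n$ for $\alpha\in J_n$, such that
\begin{equation}\label{recursion}
X_\alpha\equiv M_{\alpha,0}Y_{\alpha,1}M_{\alpha,1}\cdots Y_{\alpha,k(\alpha)}M_{\alpha,k(\alpha)}.
\end{equation}
Here $Y_{\alpha,i}$ is $X_\beta^\varepsilon$ or $U$, according as $y_{\alpha,i}$ is $x_\beta^\varepsilon$ or $[[U]]$.

Substitute these equations and their inverses into one another indefinitely, and concatenate all the words $M_{\beta,i}^{\pm1}$ and $U^{\pm1}$ that appear, in the order in which they stand. Letters of index less than $2m$ come only from the equations indexed by $J_0\cup\dots\cup J_{m-1}$, and these are used finitely often. We thus obtain words $X_\alpha$ satisfying \eqref{recursion} and the bound on $d$.

We show that their reduced forms satisfy \eqref{recursion} as well. For $\alpha\in J_n$ and $k=k(\alpha)$ we have
$$X_\alpha\equiv t_{\alpha,0}^{-1}\,h_{2n}h_{2n+1}V_1h_{2n}h_{2n+1}\cdots V_kh_{2n}h_{2n+1}\,t_{\alpha,k}$$
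with $d(V_i)\geq2n+2$. By Lemma \ref{junction} (2), one reduces $X_\alpha$ by reducing each $V_i$. So $\Red(X_\alpha)$ ends in $t_{\alpha,k}$, and its inverse ends in $t_{\alpha,0}$.

It follows that each $\Red(Y_{\alpha,i})^{\pm1}$ is nonempty, and either lies in $S$ or ends in a ray $t_{\beta,j}$ with $\beta\neq\alpha$. In both cases it shares no nonempty terminal subword with any of $t_{\alpha,0},\dots,t_{\alpha,k}$. By Lemma \ref{junction} (1), the right side of \eqref{recursion} is therefore reduced once each $Y_{\alpha,i}$ is replaced by $\Red(Y_{\alpha,i})$. So we may replace every $X_\alpha$ by $\Red(X_\alpha)$. Let $S'=\Fine(S\cup\{X_\alpha\}_\alpha)$.

\medskip
\noindent\textbf{Step 2. Recognizing the markers.}
Let $X$ be one of the words $X_\alpha^{\varepsilon}$. We single out certain intervals of $X$. The whole of $X$ is a \emph{node} of type $(\alpha,\varepsilon)$. A node of type $(\beta,\varepsilon')$ reads $X_\beta^{\varepsilon'}$, and equation \eqref{recursion} or its inverse divides it into
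\begin{itemize}
\item \emph{markers}, which read the words $M_{\beta,i}^{\varepsilon'}$;
\item \emph{coefficients}, which read the words $U^{\varepsilon'}\in S$; and
\item smaller nodes, with the evident types.
\end{itemize}
Every node begins and ends with a marker. By the bound on $d$, a position lies in only finitely many nodes, so it lies in a marker or a coefficient. Any two coefficients are separated by a marker, as one sees in the smallest node containing both.

\begin{claim}\label{recognize}
An interval $I$ of $X$ which reads $M_{\beta,i}^{\varepsilon'}$ is the marker with subscript $i$ in a node of type $(\beta,\varepsilon')$.
\end{claim}

\begin{proof}
Call two positions \emph{near} if the subword on the closed interval between them lies in $S$. This is an equivalence relation, because $X$ is reduced and $S$ is fine. By the properties listed in Step 1, any interval reading one of the words $M_{\gamma,j}^{\pm1}$ is an entire nearness class.

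Since $M_{\beta,i}^{\varepsilon'}\notin S$, the interval $I$ is not contained in a coefficient, so it meets a marker. Both are nearness classes, so they coincide. The word read by a marker determines its subscript and the type of its node.
\end{proof}

Call a cut of $X$ \emph{deep} if it is interior to infinitely many nodes. If $\xi$ is neither deep nor the last cut, then some nonempty interval with left end $\xi$ lies in a single marker or coefficient. This is clear for $\xi=0$. Otherwise, in the smallest node to which $\xi$ is interior, what lies immediately to the right of $\xi$ is part of a marker, part of a coefficient, or the beginning of a smaller node.

\medskip
\noindent\textbf{Step 3. Assigning values to cuts.}
We define a free group $F$ and functions $p_\alpha$ from the cuts of $X_\alpha$ to $D*F$. The basis of $F$ will include a symbol $\tau_{\alpha,i}$ for each ray $t_{\alpha,i}$. For a given $\alpha\in J_n$ put $u_i=y_{\alpha,1}\cdots y_{\alpha,i}$, so that $u_0=1$ and $u_{k(\alpha)}=x_\alpha$. We impose the following conditions on the factors displayed in \eqref{recursion}.
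\begin{enumerate}[(P1)]
\item At both ends of $M_{\alpha,i}$ the value of $p_\alpha$ is $u_i$. At an interior cut $\xi$ of $M_{\alpha,i}$ it is $u_i\tau_{\alpha,i}^{-1}[[X_\alpha[\mu,\xi]]]$, where $\mu$ is the cut between the letters $h_{2n}$ and $h_{2n+1}$ of this marker.
\item If $Y_{\alpha,i}$ is a coefficient with left end $\nu$, then $p_\alpha(\xi)=u_{i-1}[[X_\alpha[\nu,\xi]]]$ for each of its cuts $\xi$.
\item If $Y_{\alpha,i}$ is $X_\beta^\varepsilon$ and its cut $\xi$ corresponds to the cut $\xi'$ of $X_\beta$, then $p_\alpha(\xi)=u\,p_\beta(\xi')$. Here $u=u_{i-1}$ if $\varepsilon=1$, and $u=u_i$ if $\varepsilon=-1$.
\end{enumerate}
At the two ends of $Y_{\alpha,i}$, conditions (P2) and (P3) agree with (P1).

To meet (P3) at interior cuts, form a graph whose vertices are all pairs $(\alpha,\xi)$ with $\xi$ a cut of $X_\alpha$. Draw an arrow $(\alpha,\xi)\to(\beta,\xi')$ for each instance of (P3) with $\xi$ interior to $Y_{\alpha,i}$. Each vertex has at most one outgoing arrow, and arrows lead from $J_n$ to $J_{n+1}$. Hence each component is a tree with at most one sink.

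The sinks are exactly the vertices at which (P1) or (P2) prescribes the value. In each component without a sink, choose one vertex and let its value be a new basis element of $F$. Condition (P3) then extends the values uniquely over every tree. This completes the definition of $F$ and of the $p_\alpha$.

Put $\delta_\alpha(\xi,\eta)=p_\alpha(\xi)^{-1}p_\alpha(\eta)$. For $X\equiv X_\alpha^{\pm1}$, iterating (P3) gives statement (a) below. Statements (b) and (c) then follow from (P1) and (P2).
\begin{enumerate}[(a)]
\item If $\xi,\eta$ are cuts of a node of type $(\beta,\varepsilon)$, corresponding to the cuts $\xi',\eta'$ of $X_\beta$, then $\delta_\alpha(\xi,\eta)=\delta_\beta(\xi',\eta')$.
\item If $\xi,\eta$ are cuts of one coefficient, or interior cuts of one marker, then $\delta_\alpha(\xi,\eta)=[[X[\xi,\eta]]]\in\Gamma_S$.
\item Let $\xi$ be an end and $\eta$ an interior cut of a marker reading $M_{\beta,i}^{\pm1}$. If $t_{\beta,i}\equiv t'\,X[\eta,\xi]$ for some word $t'$, then $\delta_\alpha(\xi,\eta)=\tau_{\beta,i}^{-1}[[t']]$.
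\end{enumerate}

\medskip
\noindent\textbf{Step 4. The values depend only on the word.}
Let $\mathcal{V}$ consist of the words in $S$ and all subwords of the $X_\alpha^{\pm1}$. A \emph{reading} of $V\in\mathcal{V}$ is a function $\delta$ from pairs of cuts of $V$ to $D*F$, of one of two kinds.
\begin{itemize}
\item If $V\in S$, one may take $\delta(\xi,\eta)=[[V[\xi,\eta]]]\in\Gamma_S$.
\item For each occurrence of $V$ as a subword of some $X_\alpha^{\pm1}$, one may take the restriction of $\delta_\alpha$.
\end{itemize}
Every reading satisfies $\delta(\xi,\eta)\delta(\eta,\zeta)=\delta(\xi,\zeta)$, and $V$ and $V^{-1}$ have the same readings.

\begin{claim}\label{onereading}
Any two readings $\delta,\delta'$ of $V\in\mathcal{V}$ are equal.
\end{claim}

\begin{proof}
The condition $\delta(\xi,\eta)=\delta'(\xi,\eta)$ is an equivalence relation on the cuts of $V$. Let $\xi$ be a cut other than the last. By Lemma \ref{localglobal} and the symmetry between $V$ and $V^{-1}$, it is enough to find $\eta>\xi$ such that the readings agree on the cuts in $[\xi,\eta]$.

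\smallskip
\noindent\textbf{Case 1: one of the readings comes from an occurrence in which $\xi$ is deep.}
Take a position of $V$ to the right of $\xi$. It lies in finitely many nodes, so some node $N$ has $\xi$ in its interior and omits that position. The right end $\eta$ of $N$ is then a cut of $V$. Let $(\beta,\varepsilon)$ be the type of $N$. As $\xi$ is interior to a smaller node inside $N$, the last marker of $N$ lies between $\xi$ and $\eta$.

In particular $V\notin S$, so the other reading also comes from an occurrence. By Claim \ref{recognize}, in that occurrence the same interval of $V$ is the last marker of a node $N'$ of type $(\beta,\varepsilon)$. Thus $N$ and $N'$ both read $X_\beta^\varepsilon$ and both end at $\eta$. An interval with right end $\eta$ is determined by the word it reads. So every cut of $V$ in $[\xi,\eta]$ is a cut of $N'$, and it corresponds to the same cut of $X_\beta$ through $N'$ as through $N$. The readings agree there by (a).

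\smallskip
In the remaining cases $\xi$ is not deep in any occurrence under consideration. In each such occurrence, a marker or coefficient therefore extends to the right from $\xi$.

\smallskip
\noindent\textbf{Case 2: Case 1 fails, and $V[\xi,\eta]\in S$ for some $\eta>\xi$.}
Then $\xi$ is not the left end of a marker in either occurrence. Markers have no last letter, so after decreasing $\eta$ we can apply (b) in each occurrence. For $\zeta,\zeta'\in[\xi,\eta]$, both readings give $[[V[\zeta,\zeta']]]$.

\smallskip
\noindent\textbf{Case 3: Case 1 fails, and $V[\xi,\eta]\notin S$ for all $\eta>\xi$.}
Now both readings come from occurrences, and in each of them $\xi$ is the left end of a marker. For $\eta>\xi$ small enough, $V[\eta,\xi]$ is a terminal subword of the rays of both markers. The two rays are therefore the same $t_{\beta,i}$. For $\xi<\zeta\leq\eta$ there is exactly one word $t'$ with $t_{\beta,i}\equiv t'\,V[\zeta,\xi]$. By (c), both readings take the value $\tau_{\beta,i}^{-1}[[t']]$ at $(\xi,\zeta)$.
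\end{proof}

\noindent\textbf{Step 5. The isomorphism.}
For $V\in\mathcal{V}$, let $\psi(V)$ be the value of its reading at the first and last cuts. By Claim \ref{onereading}, we have $\psi(UV)=\psi(U)\psi(V)$ whenever $UV\in\mathcal{V}$. Also $\psi(V^{-1})=\psi(V)^{-1}$, and $\psi(V)=[[V]]$ for $V\in S$.

Each element of $S'$ is a finite concatenation $V_1\cdots V_r$ of words in $\mathcal{V}$. Assign it the value $\psi(V_1)\cdots\psi(V_r)$. This is independent of the decomposition, since any two decompositions have a common refinement. The relations of Lemma \ref{presentation} are preserved. We obtain a homomorphism $\psi\colon\Gamma_{S'}\to D*F$ which is the identity on $\Gamma_S$.

In $\Gamma_{S'}$ we have $[[M_{\alpha,i}]]=1$. So by \eqref{recursion} the elements $[[X_\alpha]]$ satisfy the defining relations of $D$. Define $\chi\colon D*F\to\Gamma_{S'}$ to be the natural map on $\Gamma_S$, with
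$$\chi(x_\alpha)=[[X_\alpha]],\qquad\chi(\tau_{\alpha,i})=[[t_{\alpha,i}]].$$
Send the basis element placed at a chosen vertex $(\alpha,\xi)$ to $[[X_\alpha[0,\xi]]]$. The equality
$$\chi(p_\alpha(\xi))=[[X_\alpha[0,\xi]]]$$
holds at the sinks by (P1) and (P2), and at the chosen vertices by definition. By (P3) it passes along each arrow in both directions, so it holds everywhere. Hence $\chi(\psi(V))=[[V]]$ for all $V\in\mathcal{V}$, and $\chi\circ\psi$ is the identity.

In the other direction, $\psi(X_\alpha[0,\xi])=p_\alpha(\xi)$ for every cut $\xi$, and in particular $\psi(X_\alpha)=x_\alpha$. Statement (c) with $t'\equiv E$ gives $\psi(t_{\alpha,i})=\tau_{\alpha,i}$. So $\psi\circ\chi$ fixes a generating set of $D*F$. The two maps are inverse isomorphisms.
\end{proof}

\section{The proofs of Theorems \ref{involutions}--\ref{classification}}\label{conclusion}

\begin{proof}[Proof of Theorem \ref{general}]
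Let $\kappa=\limsup|H_n|$ and $\lambda=\kappa^{\aleph_0}$. Choose $m$ with $|H_n|\leq\kappa$ for all $n\geq m$. The group $\Gamma_G$ is generated by the classes of words $W$ with $d(W)\geq m$. There are $2^{\aleph_0}$ countable order types, so there are at most $2^{\aleph_0}\cdot(\kappa\cdot\aleph_0)^{\aleph_0}=\lambda$ such words. Thus $|\Gamma_G|\leq\lambda$. The group is locally free by Lemma \ref{closed}. By Lemma \ref{backandforth}, it remains to verify the $\lambda$-extension property.

Let $B$ be closed in $\Gamma_G$ with $|B|<\lambda$. Let $D$ be locally free and countably generated over $B$, with $B$ closed in $D$. Apply Lemma \ref{manyrays} to a set consisting of one representative word for each element of $B$, and let $S$ be the resulting fine subgroup. By Lemma \ref{closed} we may regard $\Gamma_S$ as a subgroup of $\Gamma_G$. It includes $B$ as a closed subgroup.

By Lemma \ref{amalgam}, the group $D'=\Gamma_S*_BD$ is locally free, and both $\Gamma_S$ and $D$ are closed in it. It is countably generated over $\Gamma_S$. Lemma \ref{realize} gives a fine subgroup $S'\geq S$ and an isomorphism $D'*F\simeq\Gamma_{S'}$ which is the identity on $\Gamma_S$. In the chain
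$$D\leq D'\leq D'*F\simeq\Gamma_{S'}\leq\Gamma_G$$
each inclusion is that of a closed subgroup, the last by Lemma \ref{closed}. The composite is the identity on $B$, and its image is closed by Lemma \ref{basic} (2).
\end{proof}

\begin{proof}[Proof of Theorems \ref{involutions}, \ref{characterization} and \ref{classification}]
The spaces $\GS_0$ and $\GS_1$ are contractible. By Subsection \ref{examples}, every other group listed in Theorem \ref{classification} has the form $G/\ncl{P}$ with $P$ fine. Such a group is trivial if $P=G$. Otherwise, by Theorem \ref{general}, it is the unique saturated locally free group of cardinality $(\limsup|H_n|)^{\aleph_0}$. For $\GS_\kappa$ with $\kappa\geq2$ this cardinal is $(\kappa+\aleph_0)^{\aleph_0}=\kappa^{\aleph_0}$. For an archipelago group, $P=G$ exactly when $\limsup|H_n|=1$. This proves Theorem \ref{classification}.

If $1<|H_n|\leq2^{\aleph_0}$ for all $n$, then $(\limsup|H_n|)^{\aleph_0}=2^{\aleph_0}$. So $\mathcal{A}(\{H_n\}_{n\in\omega})$, $\pi_1(\HA)\simeq\mathcal{A}(\Z)$ and $\pi_1(\GS)$ are each isomorphic to the saturated locally free group of cardinality $2^{\aleph_0}$. This proves Theorem \ref{involutions} and the first assertion of Theorem \ref{characterization}. The second assertion follows from universality, since subgroups of locally free groups are locally free.
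\end{proof}

\end{document}
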